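\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Minimality beyond the Brjuno condition]{Minimality of torus diffeomorphisms and Herman's non-closing theorem beyond the Brjuno condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

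\begin{abstract}
We give a necessary and sufficient arithmetic condition on a translation of $\T^d$ for all nearby Gevrey diffeomorphisms with the same rotation vector to be minimal, assuming that two independent Liouvillean resonances never occur at the same scale. The condition allows superexponentially small divisors, for which linearization fails, and it also yields $C^\infty$ almost reducibility. For simultaneously Diophantine vectors on $\T^2$, it is the optimal condition for Herman's counterexample to the closing lemma to hold in all Gevrey classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d=\R^d/2\pi\Z^d$ and $R_\alpha(x)=x+2\pi\alpha$. We consider diffeomorphisms of the form
\begin{equation}\label{map}
f(x)=x+2\pi\alpha+u(x),\qquad u:\T^d\to\R^d,
\end{equation}
and their continuous version, the flows of vector fields $X$ on $\T^n$ close to a constant $\omega$. The \emph{rotation sets} $\rho(f)$ and $\rho(X)$ consist of the vectors $\alpha+\frac1{2\pi}\int u\,d\mu$ and $\int X\,d\mu$, where $\mu$ runs over the invariant probability measures. For a map we always put $n=d+1$ and $\omega=(\alpha,1)$.

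A classical problem is to decide how much of the dynamics of $R_\alpha$ is forced by the assumption $\alpha\in\rho(f)$. For $d=1$ and irrational $\alpha$ the answer has two parts. Minimality requires no arithmetic condition, by Denjoy's theorem. Regular linearization does require one \cite{Ar,He79}, and in the local analytic problem the optimal condition is Brjuno's \cite{Yo}.

For $d\geq2$ there is no Denjoy theorem, and the local theory has proceeded through linearization. If $\alpha$ is Diophantine, a smooth $f$ close to $R_\alpha$ with $\alpha\in\rho(f)$ is smoothly conjugate to $R_\alpha$ \cite{Ar,He79,Ka}. For analytic systems the Brjuno condition suffices, by work of R\"ussmann (see \cite{Po11}), and Argentieri and Corsi \cite{AC} found a weaker sufficient condition. Gevrey versions are in \cite{LG,Bo}. None of these results can allow divisors $|k\cdot\omega|$ that decay faster than every exponential, since linearization is then false.

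The problem is tied to the closing lemma. An area-preserving map \eqref{map} of $\T^2$ with $u$ small is Hamiltonian isotopic to $R_\alpha$ exactly when $\int u=0$, and then $\alpha\in\rho(f)$. For Diophantine $\alpha$ this isotopy class therefore contains an open set of maps without periodic points. This is the mechanism of Herman's counterexample to the Hamiltonian closing lemma \cite{He91}. In rational classes, on the contrary, a $C^\infty$ generic map has dense periodic points \cite{AI,CPZ,EH}, and Edtmair and Hutchings \cite{EH} ask which classes have this property. Their quantitative theorem also gives a closing lemma in irrational classes (see Section \ref{sec:rem}), unless $\alpha$ is \emph{simultaneously Diophantine}:
\begin{equation}\label{sim}
|q\alpha-p|\geq\gamma q^{-\tau}\qquad\text{for some }\gamma,\tau>0\text{ and all }q\geq1,\ p\in\Z^2 .
\end{equation}
The vectors lying between the two theories are thus the non-Diophantine ones that satisfy \eqref{sim}. We determine for which of them Herman's counterexample survives in the Gevrey category, and we solve the corresponding problem on minimality in every dimension.

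The substitute for linearization is almost reducibility. We say that $f$ is $C^\infty$ \emph{almost reducible} if $h_j^{-1}\circ f\circ h_j\to R_\alpha$ in the $C^\infty$ topology for some diffeomorphisms $h_j$. For $d\geq 2$, Fayad and Krikorian \cite[Section 2]{FK} raise the question of almost reducibility, and that of approximating $f$ by conjugates of $R_\alpha$. Results of this kind with very Liouvillean frequencies are known for skew products. Avila, Fayad and Krikorian \cite{AFK} and Hou and You \cite{HY} treat $SL(2,\R)$ systems. The closest nonlinear result is due to Krikorian, Wang, You and Zhou \cite{KWYZ}. They consider analytic circle flows near a rotation, forced with two frequencies whose ratio has convergents satisfying $\ln\ln q_{j+1}=O(\ln q_j)$, and with a relatively Diophantine fibred rotation number. They prove that such flows are $C^\infty$ rotations reducible and almost reducible. Here no skew product structure is assumed, and the direction of the resonances may change from one scale to the next.

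To state the results we need three definitions. Let $\cG(s,B)$, for $s,B\geq1$, be the set of periodic functions with $\sup|\partial^j u|\leq B^{|j|+1}(j!)^s$ for all multi-indices $j$. A property holds \emph{near} $R_\alpha$ if for all $s,B$ there is $\eps>0$ such that it holds whenever $u\in\cG(s,B)$ and $\sup|u|\leq\eps$. The case $s=1$ covers small analytic perturbations on any fixed strip.

We call $\omega\in\R^n$ \emph{$2$-Diophantine} if, for some $\gamma>0$ and $\tau\geq1$,
\begin{equation}\label{D2}
\max(|k\cdot\omega|,|l\cdot\omega|)\geq\frac{\gamma}{(|k|+|l|)^{\tau}}
\quad\text{for all linearly independent }k,l\in\Z^n .
\end{equation}
This gives no lower bound for an individual divisor. For $d=2$ it follows from \eqref{sim}. Below, $|k\wedge l|$ is the area of the parallelogram spanned by $k$ and $l$.

\begin{Definition}
Let $a>0$. An \emph{$a$-chain} is a finite sequence $(k_j,C_j)_{1\leq j\leq m}$ of primitive vectors $k_j\in\Z^n$ with $|k_j\cdot\omega|\leq1$, and of real numbers with
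\[
C_1\geq|k_1|,\qquad C_{j+1}\geq\max\big(|k_j\wedge k_{j+1}|,\ \exp(C_j^a)\big).
\]
We write $\omega\in\cC$ if for every $a>0$ there is $C_*(a)$ such that every $a$-chain with $C_1\geq C_*(a)$ satisfies
\begin{equation}\label{C}
|k_m\cdot\omega|>\exp\big(-\exp(C_m^a)\big).
\end{equation}
\end{Definition}

\begin{Theorem}\label{main}
Let $d\geq2$ and let $\omega=(\alpha,1)$ be $2$-Diophantine. The following are equivalent.
\begin{enumerate}
\item[(a)] $\omega\in\cC$.
\item[(b)] Near $R_\alpha$, every $f$ with $\alpha\in\rho(f)$ is minimal, has $\rho(f)=\{\alpha\}$, is $C^\infty$ almost reducible, and is a $C^\infty$ limit of analytic conjugates of $R_\alpha$.
\item[(c)] Near $R_\alpha$, every volume-preserving $f$ with $\int u=0$ is minimal.
\end{enumerate}
If $d=2$, they are also equivalent to:
\begin{enumerate}
\item[(d)] Near $R_\alpha$, no map Hamiltonian isotopic to $R_\alpha$ has a periodic point.
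\end{enumerate}
\end{Theorem}

The implication (a)$\Rightarrow$(b) is deduced from a statement about flows.

\begin{Theorem}\label{flow}
Let $n\geq2$, let $\omega\in\cC$ be $2$-Diophantine, and let $s,B\geq1$. There is $\eps>0$ such that the following holds if $X-\omega\in\cG(s,B)$, $\sup|X-\omega|\leq\eps$ and $\omega\in\rho(X)$. The flow of $X$ is minimal, $\rho(X)=\{\omega\}$, and there are analytic diffeomorphisms $H_j$ homotopic to the identity such that
\[
H_j^*X\to\omega,\qquad (H_j)_*\omega\to X\qquad\text{in the }C^\infty\text{ topology}.
\]
If the last component of $X$ is constant, the $H_j$ preserve the last coordinate.
\end{Theorem}

\begin{Remark}\label{rem1}
A non-resonant $\omega$ belongs to $\cC$ as soon as, for some $A\geq1$,
\begin{equation}\label{growth}
|k\cdot\omega|\geq\exp\big(-\exp((\ln|k|)^A)\big)\qquad\text{for all large }k .
\end{equation}
The frequency vectors of \cite{KWYZ} satisfy \eqref{D2} and \eqref{growth}. Conversely, $\omega\in\cC$ implies $|k\cdot\omega|>\exp(-\exp(|k|^a))$ for every $a>0$ and all large $k$. This last property does not imply $\omega\in\cC$. As in Yoccoz's condition $\mathcal H$ \cite{Yo}, successive resonances interact.
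\end{Remark}

\begin{Corollary}\label{cor}
Let $\alpha\in\R^2$ be such that $\omega$ is non-resonant and \eqref{sim}, \eqref{growth} hold. Then the closing lemma fails in the Hamiltonian isotopy class of $R_\alpha$, in the analytic topology of every strip and in every Gevrey class. For some such $\alpha$, this class contains arbitrarily small analytic perturbations of $R_\alpha$ that are not topologically conjugate to a translation.
\end{Corollary}

\begin{Remark}\label{rem2}
In the $C^\infty$ topology, (c) and (d) fail for every non-Diophantine $\alpha$. In the analytic topology they fail on every strip if $|k|^{-1}\ln\ln(1/|k\cdot\omega|)\to\infty$ along a sequence. Theorem \ref{main} is optimal for the Gevrey classes taken together. We do not claim that $\cC$ is necessary for one fixed $s$, and we do not settle the global $C^\infty$ questions of \cite{EH,FK}.
\end{Remark}

\section{Notations and preliminaries}

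\subsection{Gevrey functions and complex tubes.}
If $u\in\cG(s,B)$, then $|\widehat u(l)|\leq B'\exp(-|l|^{1/(2s)})$. Conversely, the bound $|\widehat u(l)|\leq\exp(-|l|^{1/s}/2)$ implies $u\in\cG(s,B')$. Here $B'$ does not depend on $u$. The Gevrey class of index $s$ is stable under products, compositions, inversion of maps with bounded inverse Jacobian, and flows for a bounded time, with constants depending only on those of the data \cite{Ko1,Ko2,BF}.

Let $D\subset\R^n$ be compact, convex and symmetric, with nonempty interior. We set
\[
\T_D=\{\theta+iy:\theta\in\T^n,\ y\in D\},\quad |l|_D=\max_{y\in D}l\cdot y,\quad
\|P\|_D=\sum_{l\in\Z^n}|\widehat P(l)|e^{|l|_D}.
\]
Then $|P|\leq\|P\|_D$ on $\T_D$. If $D$ contains the ball of radius $w$, then $|l|_D\geq w|l|$. The \emph{strip of width $w$} is $\{|\im\theta|\leq w\}$. Suprema without further indication are over the real torus.

We write $[Y,Z]=\ad_YZ=DZ\cdot Y-DY\cdot Z$ and $H^*X=(DH)^{-1}X\circ H$. The symbol $|DH^{\pm1}|$ stands for the larger of the norms of $DH$ and of its inverse matrix.

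\subsection{Chains of resonances.}
We shall use the elementary inequality
\begin{equation}\label{wedge}
|(k\cdot\omega)\,l-(l\cdot\omega)\,k|\leq|\omega|\,|k\wedge l| .
\end{equation}

\begin{Lemma}\label{arith}
{\rm(i)} If $\alpha\in\R^2$ satisfies \eqref{sim}, then $(\alpha,1)$ is $2$-Diophantine.

{\rm(ii)} If $\omega\in\cC$, then $\omega$ is non-resonant, and $|k\cdot\omega|>\exp(-\exp(|k|^a))$ for $k\neq0$ with $|k|\geq C_*(a)$.

{\rm(iii)} A non-resonant $\omega$ satisfying \eqref{growth} belongs to $\cC$.
\end{Lemma}

\begin{proof}
(i) Let $p=k\times l\in\Z^3\setminus\{0\}$. Then $\omega\times p=(l\cdot\omega)k-(k\cdot\omega)l$. Up to order and sign, the first two components of $\omega\times p$ are those of $p_3\alpha-(p_1,p_2)$. Hence $|\omega\times p|\geq\min(1,\gamma(|k||l|)^{-\tau})$, which gives \eqref{D2} with other constants.

(ii) If $|k\cdot\omega|\leq1$, apply \eqref{C} with $m=1$, with $k_1$ the primitive vector in the direction of $k$, and with $C_1=\max(|k|,C_*(a))$.

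(iii) For large $x$, every $k\neq0$ with $\ln|k|\leq x$ satisfies $|k\cdot\omega|\geq\exp(-\exp(x^A))$. Consider an $a$-chain with $C_1$ large, and put $b=a/(2A)$. We claim that $\ln|k_j|\leq C_j^b$, which gives $|k_j\cdot\omega|\geq\exp(-\exp(C_j^{a/2}))$ and hence \eqref{C}. The claim is clear for $j=1$. If it holds for $j$, then \eqref{wedge} yields
\[
\ln|k_{j+1}|\leq\ln C_{j+1}+2\exp(C_j^{a/2})\leq C_{j+1}^b,
\]
because $C_{j+1}^b\geq\exp(bC_j^a)$.
\end{proof}

\subsection{Rotation sets and suspension.}\label{sec:susp}

\begin{Lemma}\label{rot}
If $H$ is a diffeomorphism homotopic to the identity, then $\rho(H^*X)=\rho(X)$. If moreover $\omega\in\rho(X)$ and $\sup|H^*X-\omega'|\leq\eps$ for a constant $\omega'$, then $\sup|H^*X-\omega|\leq2\eps$.
\end{Lemma}

\begin{proof}
The difference $X\circ H-H^*X$ is the derivative of the periodic map $H-\mathrm{id}$ along $H^*X$, so it has zero mean for every invariant measure of $H^*X$. This proves the first claim. It follows that $|\omega-\omega'|\leq\eps$, which proves the second.
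\end{proof}

Let $u\in\cG(s,B)$ with $\sup|u|$ small, so that $|Du|\leq1/2$ by interpolation. Take a function $\chi$ of Gevrey index $2$ on $[0,2\pi]$, equal to $0$ near $0$ and to $1$ near $2\pi$. Put $f_t(x)=x+t\alpha+\chi(t)u(x)$ and
\[
X(x,t)=\big(\alpha+\chi'(t)\,u(f_t^{-1}(x)),\ 1\big).
\]
This is a vector field on $\T^{d+1}$ whose return map to $\{t=0\}$ is $f$. We have $X-\omega\in\cG(s',B')$ with $s',B'$ independent of $u$, $\sup|X-\omega|=O(\sup|u|)$, and $\rho(X)=\rho(f)\times\{1\}$. The flow is minimal if and only if $f$ is.

\section{Outline of the proof}

Suppose that $X$ has been conjugated to within $e^{-R}$ of $\omega$. By \eqref{D2}, up to the order $e^{cR}$ there is at most one resonant direction $k$. Averaging in the manner of Neishtadt and P\"oschel \cite{Ne,Po93} reduces the system to
\begin{equation}\label{nf}
\dot\theta=\omega+g(k\cdot\theta),
\end{equation}
with an error that is doubly exponentially small in $R$.

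The system \eqref{nf} is integrable. The hypothesis $\omega\in\rho(X)$ prevents the slow angle $k\cdot\theta$ from stopping, so \eqref{nf} is linearized by a shear of size polynomial in $1/|k\cdot\omega|$. This is affordable as long as $|k\cdot\omega|$ is not doubly exponentially small. We use two devices that appear, for skew products, in \cite{KWYZ}: the Liouvillean terms are kept in the normal form, and the imaginary part of a large conjugacy is controlled by shrinking the complex domain. As in \cite{Ka}, the rotation set replaces the usual counter-term.

The shear shrinks the domain essentially in the variable $k\cdot\theta$ alone. (Direction-dependent losses of analyticity are also used in \cite{AC}.) The coefficient of the next resonance $k'$ is therefore small when $|k\wedge k'|$ is large. This is the origin of the chains.

For the converse we show that a resonant twist can really be passed from $k$ to $k'$. The perturbation that does this has frequencies polynomial in the constant attached to $k'$ in the chain, although $k'$ may be much longer. Two such modes, stretched by the shear, interact at second order and produce the mode $k'$. The construction proceeds by successive conjugations, as in \cite{AK}.

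\section{The inductive step}

\subsection{Basic proposition.}
Let $\Lambda$ be $\{0\}$ or $\Z k$, and let $\Pi$ be the projection onto the Fourier modes in $\Lambda$.

\begin{Proposition}\label{aver}
Let $D$ contain the ball of radius $w$, and let $J\geq1$ be an integer. Assume that $|l\cdot\omega|\geq\eta$ for all $l\notin\Lambda$ with $|l|_D\leq4J$. If $P$ is a real vector field with
\[
\|P\|_D\leq\eps\leq\frac{\eta w}{144J},
\]
then there is a real analytic diffeomorphism $\Phi$ such that $\Phi^*(\omega+P)=\omega+g+p$, where $\Pi g=g$ and
\[
\|g\|_{D/2}\leq\eps,\qquad\|g-\Pi P\|_{D/2}\leq\frac{36J\eps^2}{\eta w},\qquad\|p\|_{D/2}\leq3^{-J}\eps .
\]
On $\T_{D/4}$ we have $|\Phi-\mathrm{id}|\leq w/16$ and $|D\Phi-I|\leq1/2$.

If $P$ lies in a closed Lie algebra of vector fields that is stable under Fourier multipliers, then so do $g$ and $p$, and $\Phi$ is a product of flows of fields in this algebra.
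\end{Proposition}

\begin{proof}
Write $\|\cdot\|_t=\|\cdot\|_{tD}$. Since $|l|\leq|l|_D/w$, we have
\[
\|[Y,Z]\|_{t-\sigma}\leq(w\sigma)^{-1}\|Y\|_t\|Z\|_t .
\]
Applying this $j$ times with $\sigma/j$ in place of $\sigma$ gives
\begin{equation}\label{lie}
\frac1{j!}\|\ad_Y^jZ\|_{t-\sigma}\leq\Big(\frac{3\|Y\|_t}{w\sigma}\Big)^j\|Z\|_t .
\end{equation}
Put $\sigma=1/(2J)$. Starting from $t=1$, $g=\Pi P$ and $p=P-\Pi P$, we perform the following step $J$ times.

Suppose that $\Pi g=g$, $\Pi p=0$ and $\|g\|_t+\|p\|_t\leq\eps$. Split $p=p'+p''$, where $p'$ contains the modes with $|l|_D\leq4J$. Then $\|p''\|_{t-\sigma}\leq e^{-2}\|p\|_t\leq\|p\|_t/6$. Solve $\partial_\omega Y=p'$ with $\|Y\|_t\leq\|p\|_t/\eta$. The time-one map $\phi$ of $Y$ sends $\T_{(t-\sigma)D}$ into $\T_{tD}$, and
\[
\phi^*(\omega+g+p)=\omega+g+p''+E,\qquad
E=\sum_{j\geq1}\Big(\frac{\ad_Y^j(g+p)}{j!}-\frac{\ad_Y^jp'}{(j+1)!}\Big).
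\]
By \eqref{lie},
\[
\|E\|_{t-\sigma}\leq\frac{24J\eps}{\eta w}\|p\|_t\leq\frac16\|p\|_t .
\]
Set $g_+=g+\Pi E$ and $p_+=p''+E-\Pi E$. Then $\|p_+\|_{t-\sigma}\leq\|p\|_t/3$ and $\|g_+\|_{t-\sigma}+\|p_+\|_{t-\sigma}\leq\eps$.

After $J$ steps we obtain the stated bounds on $g$ and $p$. The composition $\Phi$ satisfies $|\Phi-\mathrm{id}|\leq3\eps/(2\eta)\leq w/96$ on $\T_{D/2}$, and the Cauchy estimate bounds $D\Phi-I$. The last assertion follows from the construction.
\end{proof}

\subsection{KAM step.}
Let $\omega$ and $X$ be as in Theorem \ref{flow}. We fix
\[
N=8s,\qquad a=\frac1{8N+8},\qquad c=\frac1{20n\tau(N+3)} .
\]
In this section $R\geq R_0$, where $R_0$ is large in terms of $\omega,s,B$. For $k\in\Z^n$ with $|k|\leq R$, let
\[
D(R,k)=\big\{y\in\R^n:\ |y|\leq R^{-3N},\ |k\cdot y|\leq e^{-\sqrt R}\big\}.
\]
This set contains the ball of radius $e^{-2\sqrt R}$. Taking $y\perp k$, we also see that
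\begin{equation}\label{dist}
|l|_{D(R,k)}\geq R^{-3N}\operatorname{dist}(l,\R k).
\end{equation}

A triple $(R,k,H)$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $H$ is a real analytic diffeomorphism homotopic to the identity, holomorphic on $\T_{D(R,k)}$, and there $|\im H|\leq1$ and $|DH^{\pm1}|\leq e^{\sqrt R}$;
\item[(A2)] $\sup|H^*X-\omega|\leq e^{-R}$;
\item[(A3)] either $k=0$, or $|k|\leq R$ and $k$ is the last vector $k_m$ of an $a$-chain with $C_1\geq C_*(a)$ and $\exp(C_m^a)\leq R$.
\end{enumerate}

\subsubsection{Reduction to a resonant normal form.}

\begin{Lemma}\label{normal}
Let $(R,k,H)$ be admissible, and let $R\leq Q\leq e^{cR}$. Put $D=D(R,k)$ and $\lambda=Q^{-N}$. Assume that
\begin{equation}\label{nonres}
|l\cdot\omega|\geq e^{-R/10}\quad\text{for all } l\notin\Lambda\text{ with }|l|_D\leq Q^{N+3}.
\end{equation}
Then there are a real analytic diffeomorphism $H_1$ homotopic to the identity and a field $g=\Pi g$ such that
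\[
\sup|H_1^*X-\omega-g|\leq\tfrac12e^{-Q^2},\qquad\|g\|_{\lambda D/2}\leq e^{-R/3}.
\]
On $\T_{\lambda D/4}$, the map $H_1$ is holomorphic, $|\im H_1|\leq1$ and $|DH_1^{\pm1}|\leq2e^{\sqrt R}$.
\end{Lemma}

\begin{proof}
The set $\lambda D$ contains the ball of radius
\begin{equation}\label{w}
w=Q^{-N}e^{-2\sqrt R}\geq e^{-R/(15n)}\geq e^{-R/30}.
\end{equation}
For real $\theta$ and $y\in D$, the map $\zeta\mapsto\im H(\theta+\zeta y)$ is harmonic and bounded by $1$ for $0\leq\im\zeta\leq1$, and it vanishes for real $\zeta$. By the maximum principle, $|\im H|\leq t$ on $\T_{tD}$ for $0\leq t\leq1$.

Let $X_M$ be the Fourier truncation of $X$ at the order $M=1/(4\lambda)$. By the choice of $N$, $\sup|X-X_M|\leq e^{-Q^3}$. Moreover, $X_M=O(1)$ on the strip of width $1/M$. Hence $P=H^*X_M-\omega$ is $O(e^{\sqrt R})$ on $\T_{4\lambda D}$, while $\sup|P|\leq2e^{-R}$. By the three lines theorem, $P=O(e^{(\sqrt R-R)/2})$ on $\T_{2\lambda D}$. Therefore
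\[
\|P\|_{\lambda D}=O\big(w^{-n}e^{(\sqrt R-R)/2}\big)\leq e^{-R/3}.
\]
Apply Proposition \ref{aver} on $\lambda D$ with $J=\lceil Q^2\rceil$, $\eta=e^{-R/10}$ and $\eps=e^{-R/3}$. Its smallness condition follows from \eqref{w}. Put $H_1=H\circ\Phi$. Then $H_1^*X-\omega-g=p+H_1^*(X-X_M)$ is bounded by $3^{-J}+2e^{\sqrt R-Q^3}\leq\frac12e^{-Q^2}$. The bounds on $H_1$ follow from (A1), since $\Phi(\T_{\lambda D/4})\subset\T_D$.
\end{proof}

\subsubsection{Linearization of the normal form.}

\begin{Lemma}\label{shear}
Let $k\in\Z^n$ and $0<\delta=k\cdot\omega\leq1/(20|k|)$. Let $g:\T\to\R^n$ be holomorphic for $|\im x|\leq\delta$, with $|k|\,|g^{(i)}|\leq1/3$ there for $i=0,1,2$. Let $Z$ be a smooth vector field with
\[
\omega\in\rho(Z),\qquad\sup|Z-\omega-g(k\cdot\theta)|\leq\eps\leq\delta^3 .
\]
Then there is a real analytic diffeomorphism $S(\theta)=\theta+\psi(k\cdot\theta)$ with
\[
\sup|S^*Z-\omega|\leq2\delta^{-3}\eps .
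\]
For $|\im(k\cdot\theta)|\leq\delta^5$ it is holomorphic, $|\im\psi|\leq4\delta^3$ and $|DS^{\pm1}|\leq\delta^{-3}$.
\end{Lemma}

\begin{proof}
Let $A=\delta+k\cdot g$. We first show that $A\geq\delta^2/5$ on $\T$. Suppose not, and let $x_0$ be a minimum point. Since $|A''|\leq1/3$ and $|k|\eps\leq\delta^2/20$, the angle $x=k\cdot\theta$ satisfies
\[
\dot x\leq\delta^2/4+1-\cos(x-x_0)
\]
along every orbit of $Z$. The circle flow defined by the right side has mean speed $\big(\frac{\delta^2}4(2+\frac{\delta^2}4)\big)^{1/2}<\delta$. This contradicts $\omega\in\rho(Z)$.

Put $\delta_1=2\pi/\int_0^{2\pi}A^{-1}\geq\delta^2/5$, and let $\xi$ solve $\delta_1\xi'=A(\xi)$, $\xi(0)=0$. Then $\xi$ is the lift of a circle diffeomorphism. Let $\bar g$ be the mean of $g\circ\xi$, and set
\[
\psi(x)=\frac1{\delta_1}\int_0^x(g\circ\xi-\bar g),\qquad\omega_1=\omega+\bar g .
\]
We have $k\cdot\omega_1=\delta_1$ and $k\cdot\psi'=\xi'-1$. Thus $k\cdot S(\theta)=\xi(k\cdot\theta)$, which shows that $S$ is a diffeomorphism. Also $DS\cdot\omega_1=\omega+g(k\cdot S)$, so $S$ pulls $\omega+g(k\cdot\theta)$ back to $\omega_1$.

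As long as $|\im\xi|\leq\delta$ we have $|\xi'|\leq5\delta^{-2}$. So $\xi$ extends to $|\im x|\leq\delta^5$, with $|\im\xi|\leq5\delta^3$ and hence $|A(\xi)|\geq\delta^2/10$. There $|\psi'|\leq4\delta^{-2}$ and $|\psi'/\xi'|\leq7\delta^{-2}$. Since
\[
DS=I+\psi'\otimes k,\qquad (DS)^{-1}=I-(\psi'/\xi')\otimes k,
\]
the bounds on $S$ follow. Finally $\sup|S^*Z-\omega_1|\leq\delta^{-3}\eps$, and we apply Lemma \ref{rot}.
\end{proof}

\subsection{Iteration.}

\begin{Lemma}\label{iter}
If $(R,k,H)$ is admissible, there is an admissible triple $(R_+,k_+,H_+)$ with $R_+\geq R^2$.
\end{Lemma}

\begin{proof}
Let $D=D(R,k)$. We distinguish two cases.

\emph{Non-resonant case.} Suppose that \eqref{nonres} holds with $Q=R$ and $\Lambda=\{0\}$. In Lemma \ref{normal} the field $g$ is then constant, so $\sup|H_1^*X-\omega|\leq e^{-R^2}$ by Lemma \ref{rot}. Since $D(R^2,k)\subset R^{-N}D/4$, the triple $(R^2,k,H_1)$ is admissible.

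\emph{Resonant case.} Otherwise there is a primitive $k'$ with $|k'|_D\leq R^{N+3}$ and $0<\delta:=k'\cdot\omega<e^{-R/10}$. In particular $|k'|\leq e^{3\sqrt R}$. Put $C'=R^{4N+4}$. By \eqref{dist}, $|k'|\leq C'$ if $k=0$, and $|k\wedge k'|\leq C'$ if $k\neq0$. By (A3), the pair $(k',C')$ starts or prolongs an $a$-chain with $C_1\geq C_*(a)$. As $(C')^a=\sqrt R$, condition \eqref{C} gives
\begin{equation}\label{delta}
\delta>\exp(-e^{\sqrt R}).
\end{equation}

Take $Q=e^{cR}$ and $\Lambda=\Z k'$. If $l\notin\Lambda$ and $|l|_D\leq Q^{N+3}$, then \eqref{D2} gives
\[
\max(|l\cdot\omega|,\delta)\geq\gamma\big(2Q^{N+3}e^{2\sqrt R}\big)^{-\tau}\geq e^{-R/10}.
\]
So \eqref{nonres} holds, and Lemma \ref{normal} provides $H_1$ and a normal form $g(k'\cdot\theta)$. With $w$ as in \eqref{w}, the Fourier coefficients of $g$ on $\T$ satisfy $\sum_j|g_j|e^{|j|w/2}\leq e^{-R/3}$. Since $\delta\leq w/4$, we get
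\[
|k'|\,|g^{(i)}(x)|\leq16\,w^{-2}e^{3\sqrt R-R/3}\leq1/3\qquad(|\im x|\leq\delta,\ i\leq2).
\]
By \eqref{delta}, $e^{-Q^2}\leq\delta^3$. Hence Lemma \ref{shear} applies to $Z=H_1^*X$ and $k'$.

We check that $(Q,k',H_1\circ S)$ is admissible. By \eqref{delta}, $e^{-\sqrt Q}\leq\delta^5$. So $S$ is holomorphic on $\T_{D(Q,k')}$, where $|\im S|\leq Q^{-3N}+4\delta^3\leq w/4$. Thus $S$ maps this tube into $\T_{\lambda D/4}$. Conditions (A1) and (A2) now follow from
\[
2e^{\sqrt R}\delta^{-3}\leq e^{\sqrt Q},\qquad2\delta^{-3}e^{-Q^2}\leq e^{-Q}.
\]
Condition (A3) holds because $|k'|\leq Q$ and $\exp((C')^a)=e^{\sqrt R}\leq Q$.
\end{proof}

\section{Proof of Theorem \ref{flow}}

Take $\eps=e^{-R_0}$. Then $(R_0,0,\mathrm{id})$ is admissible, and Lemma \ref{iter} gives admissible triples $(R,k,H)$ with $R\to\infty$. By (A2) and Lemma \ref{rot}, $\rho(X)=\{\omega\}$. The fields with vanishing last component form an algebra as in Proposition \ref{aver}, and in Lemma \ref{shear} the last component of $\psi$ vanishes if that of $g$ does. This proves the last assertion of the theorem.

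\subsection{Almost reducibility.}
By (A1) and the Cauchy estimates, the derivatives of $H$ and of its inverse map, of orders $1$ to $r$, are at most $\exp(O_r(\sqrt R))$. The same is then true of $W=H^*X-\omega$ and of $H_*W=X-H_*\omega$. Both fields are uniformly bounded by $e^{\sqrt R-R}$. The interpolation inequality $\|W\|_{C^r}^2\leq c_r\|W\|_{C^0}\|W\|_{C^{2r}}$ shows that both tend to $0$ in every $C^r$.

\subsection{Minimality.}
Let $K=\lceil e^{4\sqrt R}\rceil$, and let $F(\theta)=c_K\prod_i\cos^{2K}(\theta_i/2)$ be normalized to have mean $1$. Its Fourier coefficients lie in $[0,1]$ and are supported in the cube $\mathcal Q=\{\max|l_i|\leq K\}$. Thus $c_K\leq(2K+1)^n$. Since $\cos^{2K}(t/2)\leq e^{-Kt^2/4}$ for $|t|\leq\pi$, we have $F<1/2$ outside the $\sqrt nK^{-1/3}$-neighbourhood of $0$.

Let $\theta(t)$ be an orbit of $H^*X$, and let $z\in\T^n$. If $|l\cdot\omega|\geq e^{-R/10}$ on $\mathcal Q\setminus\{0\}$, put $\Lambda=\{0\}$ and $\eta=e^{-R/10}$. Otherwise take a primitive $k'\in\mathcal Q$ with $|k'\cdot\omega|<e^{-R/10}$, and put $\Lambda=\Z k'$ and $\eta=\gamma(2\sqrt nK)^{-\tau}$. In this second case $k'\cdot\theta(t)/t\to k'\cdot\omega\neq0$, since the rotation set is $\{\omega\}$. After a shift of time we may therefore assume $k'\cdot(\theta(0)-z)\in2\pi\Z$. In both cases $|l\cdot\omega|\geq\eta$ on $\mathcal Q\setminus\Lambda$.

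Let $T=4(2K+1)^n/\eta\leq e^{R/2}$, and average $F(\theta(0)+t\omega-z)$ over $0\leq t\leq T$. The mode $0$ contributes $1$. The modes outside $\Lambda$ contribute at most $1/2$ in absolute value. The remaining modes occur only in the second case, where $T=e^{O(\sqrt R)}$ and $KT|k'\cdot\omega|\leq1$, so their contributions are nonnegative. Hence $F(\theta(0)+t\omega-z)\geq1/2$ for some $t\leq T$. By (A2), $\theta(t)$ is then within $\sqrt nK^{-1/3}+e^{-R/2}$ of $z$.

Applying $H$, we find that every orbit of $X$ is $e^{\sqrt R}(\sqrt nK^{-1/3}+e^{-R/2})$-dense. This number tends to $0$. \qed

\section{Proof of Theorem \ref{main}}

Theorem \ref{flow}, applied to the suspension of Section \ref{sec:susp}, gives (a)$\Rightarrow$(b), with $h_j$ the restriction of $H_j$ to $\{t=0\}$. Clearly (b) implies (c) and (d). It remains to show that (c) and (d) fail when $\omega\notin\cC$.

\subsection{Closing a resonance.}
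Fix orthonormal vectors $v,v'\in\R^d\times\{0\}$ such that $|l\cdot v|\geq\gamma'|l|^{-d}$ for some $\gamma'>0$ and all $l\in\Z^n\setminus(\{0\}\times\Z)$. Almost every $v$ has this property. Set
\[
l^\perp=(l\cdot v')v-(l\cdot v)v',\qquad X_h=(\nabla h)^\perp,\qquad\{h,h'\}=X_h\cdot\nabla h' .
\]
Then $k\cdot l^\perp=-l\cdot k^\perp$, the bracket is a Poisson bracket, and $[X_h,X_{h'}]=X_{\{h,h'\}}$. We call the fields $X_h$ \emph{Hamiltonian}. They form an algebra as in Proposition \ref{aver}. The return map of $\omega+X_h$ to $\{\theta_n=0\}$ preserves volume and has $\int u=0$.

A diffeomorphism is \emph{canonical} if it preserves the bracket. Translations and Hamiltonian flows are canonical, and canonical maps carry Hamiltonian fields to Hamiltonian fields.

If $k\in\Z^n\setminus\{0\}$ and $|k\cdot\omega|<1$, then $|k^\perp|\geq\gamma'|k|^{-d}$. Adjusting the last coordinate of $k^\perp/|k^\perp|^2$, we obtain $\zeta_k\in\R^n$ with
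\begin{equation}\label{zeta}
\zeta_k\cdot\omega=0,\qquad\zeta_k\cdot k^\perp=1,\qquad|\zeta_k|=O(|k|^d).
\end{equation}

\begin{Lemma}\label{close}
Let $k\in\Z^n\setminus\{0\}$, $\delta=k\cdot\omega\in(-1,1)$ and $0<b\leq1$. Let $G:\T\to\R$ be smooth, and suppose that $G'$ takes both values $\pm b/2$. Then there is $l\in\Z^n$, with $|l|=O(|k|^{d+1}/b)$ and $l\cdot k^\perp\geq1$, such that
\[
\omega+G'(k\cdot\theta)k^\perp+Y,\qquad Y=\frac{\delta}{l\cdot k^\perp}\cos(l\cdot\theta)\,l^\perp,
\]
has an invariant torus of codimension $2$.
\end{Lemma}

\begin{proof}
Let $l$ be an integer point nearest to $(n|k|+2n|\omega|/b)\zeta_k$. Then $|l\cdot\omega|\leq n|\omega|$ and $l\cdot k^\perp\geq2n|\omega|/b$. So $l\cdot\omega+G'(x_0)\,l\cdot k^\perp=0$ for some $x_0$. The angles $x=k\cdot\theta$ and $y=l\cdot\theta$ are independent, and they satisfy
\[
\dot x=\delta(1-\cos y),\qquad\dot y=l\cdot\omega+G'(x)\,l\cdot k^\perp .
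\]
Hence each component of $\{x=x_0,\ y=0\}$ is invariant.
\end{proof}

\subsection{Passing a twist along a chain.}
Fix $a\in(0,1]$, and put
\[
\nu=\tau+d+5,\qquad\kappa=\min\Big(\frac a{4\nu+8},\frac1{10\tau}\Big),\qquad\beta(C)=\exp(-C^{a/2}).
\]
A real analytic diffeomorphism has \emph{size at most $P\geq1$} if it and its inverse are holomorphic on the strip of width $1/P$, with derivatives bounded by $P$. Sizes are submultiplicative under composition. Pushing a field forward by such a map divides the width of its strip (assumed at most $1$) by at most $P^2$, and multiplies its bound by at most $P$.

A Hamiltonian field $Y$ is \emph{$C$-negligible} if it is holomorphic and bounded by $\exp(-w^{-\kappa})$ on a strip of some width $w\leq1/C$. Then $|\widehat Y(l)|\leq\exp(-w^{-\kappa}-w|l|)$. Distinguishing $|l|\leq w^{-2}$ and $|l|>w^{-2}$, we get
\begin{equation}\label{negl}
|\widehat Y(l)|\leq\exp\big(-C^\kappa/2-|l|^{\kappa/2}/2\big).
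\end{equation}

An analytic field $X$ is \emph{$(k,C)$-twisted} if there are a canonical $H$ of size at most $1/\beta(C)$, a number $b\in[\beta(C)^3,1]$, and $G:\T\to\R$ of mean zero, such that
\[
H^*X=\omega+G'(k\cdot\theta)k^\perp,\qquad\|G/b-\cos\|_{C^5}\leq1/100,
\]
and $G(k\cdot\theta)$ is holomorphic and bounded by $1$ on the strip of width $\beta(C)$.

\begin{Lemma}\label{pass}
Let $C_0$ be large, let $k,k'$ be primitive, and let $C\geq\max(|k|,|k\wedge k'|,\exp(C_0^a))$. Assume that $\delta=k\cdot\omega$ and $\delta'=k'\cdot\omega$ satisfy
\[
\exp(-C^{a/4})\leq\delta\leq C^{-\nu},\qquad|\delta'|\leq\beta(C).
\]
If $X$ is $(k,C_0)$-twisted, then one obtains a $(k',C)$-twisted field by adding two $C$-negligible fields to $X$.
\end{Lemma}

\begin{proof}
Put $\beta=\beta(C)$, and write $\delta^{-*}$ for powers of $1/\delta$ whose exponents depend only on $d,\tau$. By hypothesis, any fixed positive power of $\beta$ times $\delta^{-*}$ tends to $0$ as $C_0\to\infty$. Let $H,G,b$ be the data of $X$. Since $\beta(C_0)^{-3}\leq C$, we have $b\geq1/C$, and $H$ has size at most $C^{1/3}$. We write $x=k\cdot\theta$.

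\emph{Step 1: two frequencies.} Since $|\delta'|<\delta$, the vectors $k,k'$ are independent. Write $k'=l_0+mk$ with $m\in\Z$ and $|l_0|\leq2C$. Then $m\delta=\delta'-l_0\cdot\omega$, so $|k'|\leq\delta^{-2}$. By \eqref{D2} applied to $k$ and $l_0$, we have $|l_0\cdot\omega|\geq\gamma(3C)^{-\tau}$.

Let $l_1$ be an integer point nearest to $C^{\tau+4}\zeta_k$, and let $l_2=l_0-l_1$. By \eqref{zeta}, for $i=1,2$,
\begin{equation}\label{li}
|l_i|\leq C^\nu,\qquad l_i\cdot\omega=O(C),\qquad|l_i\cdot k^\perp|=C^{\tau+4}+O(C^2).
\end{equation}
The expression
\[
\Delta=(k\cdot\omega)(l_0\cdot l_2^\perp)+(l_0\cdot\omega)(l_2\cdot k^\perp)+(l_2\cdot\omega)(k\cdot l_0^\perp)
\]
is an alternating trilinear form in $k,l_0,l_2$. Its middle term has modulus at least a constant times $C^4$, and the other two are $O(C^3)$. Hence $|\Delta|\geq2$. In particular $k,l_1,l_2$ are linearly independent.

It follows that every $l=l_i+jk$, $j\in\Z$, is independent of $k'$. If $|j|\leq\delta^{-2}$ we apply \eqref{D2} to $l$ and $k'$. If $|j|>\delta^{-2}$, then $|l\cdot\omega|\geq1$. In both cases
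\begin{equation}\label{div}
|l\cdot\omega|^{-1}\leq\delta^{-*}\qquad(l\in l_i+\Z k,\ i=1,2).
\end{equation}

\emph{Step 2: the perturbation.} Fix $\chi_1:\T\to\R$ of Gevrey index $2$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Put $\chi_2(x)=\chi_1(x-\pi)$. Let $\tilde\chi_i$ be the Fourier truncation of $\chi_i$ at the order $C^3$, so that $\|\tilde\chi_i-\chi_i\|_{C^1}\leq e^{-C}\leq\beta$. Let
\[
h=2\tilde\chi_1(x)\cos(l_1\cdot\theta)+2\tilde\chi_2(x)\cos(l_2\cdot\theta).
\]
The frequencies of $h$ are at most $2C^\nu$. So $H_*(\beta X_h)$ is bounded by $\beta C^{\nu+1}\leq\exp(-C^{a/4})$ on the strip of width $C^{-\nu-2}$, and is $C$-negligible.

The shear $S(\theta)=\theta+\delta^{-1}G(x)k^\perp$ is canonical and has size at most $\delta^{-2}$. It pulls $\omega+G'(x)k^\perp$ back to $\omega$. Thus $H\circ S$ pulls $X+H_*(\beta X_h)$ back to $\omega+\beta X_\varphi$, where
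\[
\varphi=h\circ S=2\operatorname{Re}(\varphi_1+\varphi_2),\qquad
\varphi_j=\tilde\chi_j(x)\,e^{i(l_j\cdot k^\perp)G(x)/\delta}\,e^{il_j\cdot\theta}.
\]
Let $F_j$ solve $\partial_\omega F_j=\varphi_j$ with frequencies in $l_j+\Z k$, and let $F=2\operatorname{Re}(F_1+F_2)$. By \eqref{div}, there is a ball $D$ of radius $w$, with $1/w=\delta^{-*}$, such that $\|X_\varphi\|_{2D}$ and $\|X_F\|_{2D}$ are at most $\delta^{-*}$. By \eqref{lie}, the time-one map $\phi$ of $\beta X_F$ satisfies
\[
\phi^*(\omega+\beta X_\varphi)=\omega+P,\qquad\big\|P-\tfrac12\beta^2X_{\{F,\varphi\}}\big\|_D\leq\beta^3\delta^{-*}.
\]

Apply Proposition \ref{aver} with $\Lambda=\Z k'$, $J=\lceil\beta^{-1/(10\tau)}\rceil$, $\eta=\beta^{1/4}$ and $\eps=\beta^2\delta^{-*}$. The non-resonance hypothesis follows from \eqref{D2}, because $4J/w+|k'|\leq\beta^{-1/(5\tau)}$ and $|\delta'|<\eta\leq\gamma\beta^{1/5}$. We obtain a canonical map $H_+=H\circ S\circ\phi\circ\Phi$ of size at most $\delta^{-*}$, and Hamiltonian fields $g,p$, such that
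\[
X_+=X+H_*(\beta X_h)-(H_+)_*p\quad\text{satisfies}\quad H_+^*X_+=\omega+g .
\]
The field $(H_+)_*p$ is bounded by $e^{-J}$ on the strip of width $\beta$, so it is $C$-negligible. Moreover $g=G_+'(k'\cdot\theta)k'^\perp$ with $G_+$ of mean zero, and
\begin{equation}\label{gplus}
\big\|g-\tfrac12\beta^2X_{\Pi\{F,\varphi\}}\big\|_{D/2}\leq\beta^3\delta^{-*}.
\end{equation}
Modulo $\Z k$, the frequencies of $\{F,\varphi\}$ are of the form $\pm l_i\pm l_j$, while $k'\equiv l_1+l_2$. Since $k,l_1,l_2$ are independent,
\[
\Pi\{F,\varphi\}=\mathrm{const}+2\operatorname{Re}(\Gamma e^{ik'\cdot\theta}),
\]
where $\Gamma$ is the Fourier coefficient of $\{F_1,\varphi_2\}+\{F_2,\varphi_1\}$ at $k'$.

\emph{Step 3: a lower bound for $\Gamma$.} We claim that $|\Gamma|\geq\delta$. By \eqref{div}, $\Gamma$ is a bilinear function of $(\tilde\chi_1,\tilde\chi_2)$ of norm at most $\delta^{-*}$ on $C^1\times C^1$. With an error $\beta\delta^{-*}$, we may therefore replace $\tilde\chi_j$ by $\chi_j$ in this step. Next,
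\[
\{F_1,\varphi_2\}-\{F_2,\varphi_1\}=\partial_\omega\{F_1,F_2\},
\]
and the coefficient of the right side at $k'$ is at most $|\delta'|\delta^{-*}$. Denote the mean over $\T^n$ by $\langle\cdot\rangle$. An integration by parts now gives
\begin{equation}\label{Gamma}
\Gamma=2i\big\langle\varphi_1\,(X_{F_2}\cdot k')\,e^{-ik'\cdot\theta}\big\rangle+O(\beta\delta^{-*}).
\end{equation}

Put $\lambda_2=l_2\cdot\omega/\delta$ and $\lambda_1=-\lambda_2-m=(l_1\cdot\omega-\delta')/\delta$. Let
\[
I_j=\int\chi_j(x)\exp\Big(i\,\frac{l_j\cdot k^\perp}{\delta}G(x)+i\lambda_jx\Big)dx,
\]
where the integrals are over $[-1,1]$ for $j=1$ and over $[\pi-1,\pi+1]$ for $j=2$.

Write $F_2=V(x)e^{-i\lambda_2x}e^{il_2\cdot\theta}$, so that $V(2\pi)=e^{2\pi i\lambda_2}V(0)$. The equation $\partial_\omega F_2=\varphi_2$ says that $\delta V'$ is the integrand of $I_2$. Hence $V$ equals a constant $V_0$ on $[-1,1]$, and $(e^{2\pi i\lambda_2}-1)V_0=I_2/\delta$. Thus $|V_0|\geq|I_2|/(2\delta)$.

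On the support of $\varphi_1$ we have $\nabla F_2=i\xi F_2$, with $\xi=l_2-\lambda_2k$. So the main term of \eqref{Gamma} has modulus $\pi^{-1}|\xi^\perp\cdot k'|\,|V_0|\,|I_1|$. Expanding $k'=l_0+mk$, we find
\[
\delta\,(\xi^\perp\cdot k')=\Delta-\delta'\,(l_2\cdot k^\perp),
\]
which has modulus at least $1$. Therefore
\[
|\Gamma|\geq\frac{|I_1|\,|I_2|}{2\pi\delta^2}-\beta\delta^{-*}.
\]

By \eqref{li} and $b\geq1/C$, the phase of $I_j$ is $t_j(G(x)/b+\epsilon_jx)$, where
\[
t_j=b\,(l_j\cdot k^\perp)/\delta,\qquad\delta^{-1}\leq|t_j|\leq\delta^{-2},\qquad\epsilon_j=O(1/C).
\]
On the interval of integration, $G/b+\epsilon_jx$ is within $1/50$ of $\cos$ in $C^5$. Its second derivative is bounded away from $0$ there, and it has a single critical point, near which $\chi_j=1$. The stationary phase formula \cite[Theorem 7.7.5]{Ho} then gives a main term of modulus comparable to $|t_j|^{-1/2}$, with a uniform error $O(|t_j|^{-1})$. So $|I_j|$ is at least a constant times $\delta$, and the claim follows.

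\emph{Step 4: conclusion.} Let $b_+=\beta^2|\Gamma|$, which lies in $[\beta^3,1]$. By \eqref{gplus} and the bound $|k'^\perp|^{-1}\leq\delta^{-*}$,
\[
\|G_+/b_+-\cos(\,\cdot+\arg\Gamma)\|_{C^5}\leq\beta\delta^{-*}.
\]
Also $|G_+(k'\cdot\theta)|\leq\beta^2\delta^{-*}\leq1$ on the strip of width $w/2\geq\beta$. Composing $H_+$ with a translation removes $\arg\Gamma$. Hence $X_+$ is $(k',C)$-twisted.
\end{proof}

\subsection{Necessity of the condition $\cC$.}
Suppose that $\omega\notin\cC$. For some $a$ there are $a$-chains violating \eqref{C} with $C_1$ arbitrarily large. They remain such chains when $a$ is decreased, so we take $a\leq1$. Consider one of them. Choose the signs so that $\delta_j=k_j\cdot\omega\geq0$, and put $\beta_j=\beta(C_j)$. Shorten the chain so that $m$ is the first index with
\begin{equation}\label{end}
\delta_m\leq\exp\big(-\exp(aC_m^a/4)\big).
\end{equation}
Then $\delta_j\geq\exp(-C_{j+1}^{a/4})$ for $j<m$. By \eqref{wedge} and induction, $|k_j|\leq1/\beta_j$ for all $j\leq m$. Indeed, $1/\beta_j\leq C_{j+1}$, and so
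\begin{equation}\label{kj}
|k_{j+1}|\leq(|\omega|+1)C_{j+1}/\delta_j\leq1/\beta_{j+1}.
\end{equation}

Let $j_0\leq m$ be the largest index such that $j_0=1$ or $\delta_{j_0-1}>C_{j_0}^{-\nu}$. By \eqref{kj}, $|k_{j_0}|\leq C_{j_0}^{\nu+2}$. Hence the Hamiltonian field of $\beta_{j_0}\cos(k_{j_0}\cdot\theta)$ is $C_{j_0}$-negligible. Its sum with $\omega$ is $(k_{j_0},C_{j_0})$-twisted, with $H=\mathrm{id}$.

For $j_0\leq j<m$ we have $\delta_j\leq C_{j+1}^{-\nu}\leq\beta_j$, and \eqref{end} gives $\delta_m\leq\beta_m$. So Lemma \ref{pass} applies successively and yields a $(k_m,C_m)$-twisted field, with conjugacy $H$. Let $Y$ and $l$ be given by Lemma \ref{close} for its normal form. Then $|l|\leq\beta_m^{-d-5}$. By \eqref{end}, on the strip of width $\beta_m^{d+7}$ the field $H_*Y$ is bounded by
\[
3\delta_m\beta_m^{-d-6}\leq\exp(-\beta_m^{-d-7}).
\]
So $H_*Y$ is $C_m$-negligible. Adding it, we obtain an analytic field $X$ with an invariant torus of codimension $2$.

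The field $X-\omega$ is a sum of at most three $C_j$-negligible fields for each $j$. Since $C_{j+1}\geq2C_j$, \eqref{negl} shows that its Fourier coefficients are $o(1)\exp(-|l|^{\kappa/2}/2)$ as $C_1\to\infty$. The return maps $f=R_\alpha+u$ therefore have $u$ in a fixed set $\cG(2/\kappa,B)$, and $\sup|u|\to0$. They preserve volume, satisfy $\int u=0$, and are not minimal. If $d=2$, the invariant torus is a periodic orbit. Thus (c) and (d) fail. \qed

\subsection{Proof of Corollary \ref{cor} and of the remarks.}\label{sec:rem}
The first part of the corollary follows from Lemma \ref{arith} and Theorem \ref{main}. For the second, take $\alpha_1$ whose convergents $p_j/q_j$ satisfy $e^{q_j^2}\leq q_{j+1}\leq2e^{q_j^2}$. By the Borel--Cantelli lemma, for almost every $\alpha_2$ there is $\gamma>0$ such that $|k\cdot\omega|\geq\gamma|k|^{-4}$ whenever the second coordinate of $k$ is nonzero. Then \eqref{sim} and \eqref{growth} hold. Let
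\[
u(x)=(0,t\varphi(x_1)),\qquad\varphi(x_1)=\sum_je^{-q_j^{3/2}}\cos(q_jx_1),\qquad t\neq0 .
\]
The function $\varphi$ is entire. If $f$ were topologically conjugate to a translation, the Birkhoff sums of $\varphi$ would be bounded, and $\varphi$ would be a continuous coboundary by the Gottschalk--Hedlund theorem. This is impossible, since $q_{j+1}e^{-q_j^{3/2}}\to\infty$.

For the last claim of Remark \ref{rem1}, take instead $\ln\ln q_{j+1}\sim\exp(\sqrt{\ln q_j})$. Then $|k\cdot\omega|\geq\exp(-\exp(|k|^{o(1)}))$. However, the vectors $k_1=(q_j,0,-p_j)$ and $k_2=(q_{j+1},0,-p_{j+1})$ have $|k_1\wedge k_2|=1$. With $C_1=|k_1|$ and $C_2=e^{C_1}$ they form a $1$-chain, which violates \eqref{C} for large $j$.

Remark \ref{rem2} follows from Lemma \ref{close} with $G=b\cos$. In the smooth case take $|k|\geq2$ with $|k\cdot\omega|\leq|k|^{-j}$, put $b=|k|^{-\sqrt j}$, and let $j\to\infty$. On the strip of width $r$, take $b=e^{-2r|k|}$.

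Finally we justify the comment made before \eqref{sim}, which is not used in the proofs. Suppose that \eqref{sim} fails. Let $f$ be Hamiltonian isotopic to $R_\alpha$, let $U$ be a nonempty open set, and choose $|\alpha-p/q|\leq q^{-j}$ with $j$ and $q$ large. By \cite[Theorem 1.15]{EH}, composing $R_{p/q-\alpha}\circ f$ with a fixed Hamiltonian flow supported in $U$, for some time at most $\epsilon$, creates an orbit through $U$ of period at most $q+O(1/\epsilon)\leq2q$. On the at most $2q$ points involved, $R_{p/q-\alpha}$ agrees with a product of two Hamiltonian shears at $C^r$ distance $O(q^{r-j})$ from the identity. Substituting this product for $R_{p/q-\alpha}$ gives a $C^\infty$-small Hamiltonian perturbation of $f$ with a periodic point in $U$.

\end{document}
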